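\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title[Shimura Varieties in the Prym Loci]{Ranks of Shimura Varieties in the Prym Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a special subvariety with simple group in a Prym locus has
rational rank at most 5, and real rank at most 16 if it is not compact.
The bounds hold up to isogeny, for every genus and every number of branch
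points. As a corollary, a very general principally polarized abelian variety
has a power isogenous to a Prym variety if and only if its dimension is at
most 5.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

We work over $\mathbb C$. The Prym variety of a smooth projective curve $C$
with an involution $\iota$ is the image of $1-\iota$ in the Jacobian of $C$.
We allow $\iota$ to have any finite number of fixed points and $C$ to be
disconnected, so products of Prym varieties and Jacobians are again Prym
varieties. Every abelian variety in the closure of a Prym locus is isogenous
to one of these, as one sees by normalizing a stable limit of the curves.

Colombo, Frediani, Ghigi and Penegini \cite{CFGP} asked whether the analogue
of the Coleman--Oort conjecture holds for the Prym loci, that is, whether in
large genus they generically contain no special subvarieties of positive
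dimension. The known general restrictions are bounds on the dimension which
grow linearly with the genus \cite{CF}. This paper excludes all non-compact
special subvarieties with simple group of large rank.

\begin{thm}\label{thm:main}
Let $A\to S$ be a Kuga family with $\Q$-simple group $G$, whose very general
fibre is isogenous to a Prym variety. Then

(i) $\rank_\Q G\le 5$.

(ii) If $S$ is not compact, then $\rank_\R G\le 16$. If $S$ has a
zero-dimensional cusp, then $\rank_\R G\le 11$.
\end{thm}

Here $G$ is a connected almost $\Q$-simple group with Hermitian symmetric
domain $\cD$. A \emph{Kuga family} is given by a rational symplectic
representation $(H,\psi)$ of $G$ and an equivariant, holomorphic, totally
geodesic embedding of $\cD$ in the Siegel space of $H$. It is the resulting
abelian scheme over the quotient $S$ of $\cD$ by a neat arithmetic group. The
base $S$ is compact exactly when $\rank_\Q G=0$. A special subvariety of $A_g$
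is swept out by Kuga families for each simple factor of its group, so the
theorem applies to every such factor. The powers of a Kuga family, and its
products with a fixed abelian variety, are again Kuga families.

\begin{cor}\label{cor:main}
(i) A very general principally polarized abelian variety of dimension $g$ has
a power isogenous to a Prym variety if and only if $g\le5$.

(ii) Let $F$ be a totally real field. No power of a very general polarized
abelian variety of dimension $g\ge12$ with real multiplication by $F$ is
isogenous to a Prym variety. In particular, no Hilbert modular variety of
dimension at least $12$ lies in the closure of a Prym locus.
\end{cor}

Indeed, the groups are $\Sp_{2g}$, of rational rank $g$, and
$\operatorname{Res}_{F/\Q}\Sp_{2g/[F:\Q]}$, which has real rank $g$ and a
zero-dimensional cusp. For $g\le5$ the Prym map to $A_g$ is dominant
\cite{Be}. This also shows that the bound in Theorem \ref{thm:main}(i) is
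sharp. We do not claim that $11$ and $16$ are sharp. The question of
\cite{CFGP} remains open for compact subvarieties and for those of small rank.

Much more is known for Jacobians. Hain \cite{Ha} and de Jong and Zhang
\cite{dJZ} treated higher rank by the rigidity of homomorphisms from lattices
to mapping class groups. Their argument does not carry over directly, since a
Prym variety can stay compact and indecomposable when the curve acquires a
node. The recent preprint \cite{Ch} announces the Coleman--Oort conjecture for
$g\ge1000$. De Gaay Fortman and Schreieder \cite{dGFS} proved the analogue of
Corollary \ref{cor:main}(i) for products of Jacobians, where the condition is
$g\le3$.

Our proof takes place on the dual graphs of the curves at a cusp. The use of
dual graphs to exclude Hilbert modular varieties is due to Bainbridge and
M\"oller \cite{BM}, who treated Jacobians of genus four. The idea of moving
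the extension class of a degenerate Jacobian comes from \cite{BP} and
\cite{dGFS}. Lemma \ref{lem:flow} uses the zero forcing method of \cite{AIM};
see \cite{GR} for related estimates on subcubic graphs.

\section{Preliminary results}\label{sec:prelim}

From now on $A\to S$ is a Kuga family and $S$ is not compact. We first recall
the structure of a cusp from \cite{BB}, \cite[Ch.~III]{AMRT} and \cite{Sa}.

A cusp is a rational boundary component $\cD'$ of $\cD$. Its stabilizer is a
maximal rational parabolic subgroup. Put
\[
r=\rank\cD=\rank_\R G,\qquad r'=\rank\cD',\qquad \rho=r-r'.
\]
A suitable maximal polydisc gives commuting $\mathfrak{sl}_2$-triples
$(N_i,\theta_i,N_i^-)$, $1\le i\le r$, in $\fg_\R$, such that
$\theta=\theta_1+\dots+\theta_\rho$ is rational, defines a grading
$\fg=\bigoplus_{|j|\le2}\fg_j$, and the parabolic has Lie algebra
$\fg_0+\fg_1+\fg_2$. Let $G_0$ be its Levi subgroup, $V=\fg_1$ and $U=\fg_2$.

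The $G_0$-module $U$ is irreducible over $\Q$, and so is $V$ if it is nonzero.
Indeed, their absolutely irreducible constituents are pairwise non-isomorphic
and are indexed, respectively, by the absolutely simple factors of $G$ and by
the simple roots outside $G_0$. The Galois group is transitive on both sets.

The Lie algebra $\fh$ of $\operatorname{Aut}\cD'$ is a semisimple ideal of
$\fg_{0,\R}$ of real rank $r'$. It contains the triples with $i>\rho$ and
centralizes $U$. Since $\fg_0$ acts faithfully on $V+U$, the ideal $\fh$ acts
faithfully on $V_\R$.

As a module over the $r$ copies of $\mathfrak{sl}_2$, the space $H_\R$ is a
sum of trivial modules and standard modules of single copies. Thus $\theta$
has eigenvalues in $\{1,0,-1\}$ on $H$. Let $W_{-2}$ be the eigenspace for
$1$, let $W_{-1}$ be the sum of the eigenspaces for $1$ and $0$, and put
\[
X=H/W_{-1},\qquad M=W_{-1}/W_{-2}.
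\]
We identify $N\in U$ with the quadratic form $\psi(x,Nx)$ on $X$, and $V$ with
a subspace of $\Hom(X,M)$. The algebra $\fh$ acts trivially on $X_\R$.

\begin{lem}\label{lem:frame}
There are forms $q_1,\dots,q_\rho\in U_\R$ and a decomposition
$X_\R=X_1\oplus\dots\oplus X_\rho$ into nonzero subspaces such that the
radical of $q_i$ is $\bigoplus_{j\ne i}X_j$, and no $q_i$ lies in a rational
hyperplane of $U$.
\end{lem}

\begin{proof}
The forms $N_1,\dots,N_\rho$ have the first property, and so do their
translates by any $k\in G_0(\R)^0$. Let $a$ be a nonzero rational linear
function on $U$. Its translates span $U_\R^*$, so the analytic function
$k\mapsto a(kN_i)$ is not identically zero. Choose $k$ outside the zero sets
of these countably many functions.
\end{proof}

Let $\bar S$ be a smooth projective toroidal compactification with normal
crossing boundary, whose fan has a ray in the interior of the cone of $\cD'$.
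We will use three standard facts; see \cite[Ch.~III]{AMRT} and \cite{Pi}.

(a) There is a point of $\bar S$ at which the logarithms of the monodromies
around the boundary branches form a basis of $U$.

(b) An interior ray gives a boundary divisor $\Delta$, with a dense open
subset fibred over an arithmetic quotient $S'$ of $\cD'$. The limit mixed
Hodge structure along $\Delta$ has weight filtration $W$. The Hodge structure
on $M$ depends only on the point $\tau\in\cD'$, through an $\fh$-equivariant
totally geodesic period map. Fix lattices, and let $A_\tau$ be the
corresponding abelian variety.

(c) The subspace $V\subset\Hom(X,M)$ is a sub-Hodge structure, and so defines
an abelian subvariety $\cB_\tau\subset\Hom(X,A_\tau)$. The class of the
extension $0\to M\to H/W_{-2}\to X\to0$ is a point of $\Hom(X,A_\tau)$. It
maps the fibre of $\Delta$ over $\tau$ submersively onto a translate of
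$\cB_\tau$.

There are only countably many rational subspaces of $M$ and of $V$. Hence one
that is a sub-Hodge structure at a very general $\tau$ is a sub-Hodge
structure on all of $\cD'$, and is therefore stable under $\fh$.

\begin{lem}\label{lem:simple}
Let $r'>0$, let $\tau$ be very general, and let $B\subset\cB_\tau$ be a simple
abelian subvariety. Then $\fh$ acts faithfully and symplectically on the real
span of $V_B=H_1(B,\Q)\subset V$. In particular $r'\le\dim B$.
\end{lem}

\begin{proof}
The space $V_B$ is stable under $\fh$, and inherits an invariant polarization
from $M$. The kernel of the action is an ideal of $\fg_{0,\R}$, so it kills
all $G_0(\Q)$-translates of $V_B$. They span $V$, so the kernel is zero.
\end{proof}

Now assume that the very general fibre of $A$ is isogenous to a Prym variety.
Triples consisting of a point of $S$, a curve with an involution and such an
isogeny are parametrized by countably many varieties. So there are a smooth
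variety $T$, a dominant generically finite map $T\to S$, and a family of
smooth curves with involution over $T$ whose Prym varieties are isogenous to
the pull-back of $A$. This identifies $H$ with the anti-invariant part of the
first homology of the curves. The intersection form on $H$ is invariant under
an arithmetic group, hence under $G$ by Borel density. We may therefore take
it as the polarization $\psi$.

After shrinking $T$ and passing to a finite cover, we can mark an
$\iota$-invariant set of disjoint sections which contains the fixed points and
makes every component stable. After a further alteration, the family extends
to a family of stable pointed curves over a smooth projective $\bar T$, such
that $\bar T\setminus T$ has simple normal crossings and $\bar T$ maps to
$\bar S$. The involution extends as well. It does not exchange the branches of
any node, because such a node would be a limit of fixed points, and these are
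marked.

Let $\Gamma$ be the dual graph of a fibre, oriented compatibly with $\iota$,
and let $z_e$ be the coordinate of an edge $e$ on the space of chains.
Following \cite{Vo}, call a vertex of $\Gamma/\iota$ \emph{bold} if it comes
from a fixed vertex, and \emph{ordinary} otherwise. Let $E$ be the set of
pairs of exchanged edges, with a representative chosen in each pair. An
anti-invariant chain vanishes on fixed edges and satisfies
$z_{\iota e}=-z_e$. Thus $H_1(\Gamma,\Q)^-$ is the kernel in $\Q^E$ of the
boundary matrix, which has one row for each ordinary vertex.

By a \emph{flow space} we mean the kernel of a rational matrix with at most
two nonzero entries in each column. So $H_1(\Gamma,\Q)^-$ is a flow space. A
\emph{circuit} is a nonzero vector of minimal support. The circuits span the
space. The next lemma is a count of exchanged edges against exchanged
vertices, like the one in \cite[\S2]{Vo}.

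\begin{lem}\label{lem:circuit}
The support of a circuit of $H_1(\Gamma,\Q)^-$, viewed in $\Gamma/\iota$, has
at most four edge ends at each ordinary vertex, and at most two edge ends at
all the bold vertices together.
\end{lem}

\begin{proof}
Let the support have $m$ edges and meet $k$ ordinary vertices. Its columns
have rank $m-1$, so $m\le k+1$. By the cycle condition each of the $k$
vertices carries at least two edge ends. This accounts for $2k$ of the
$2m\le2k+2$ ends.
\end{proof}

\section{Condition (*)}\label{sec:star}

Consider the following condition on a cusp.
\medskip

(*) The space $X$ can be identified with a flow space in some $\Q^E$ so that
$U$ lies in the span of the forms $z_e^2$, $e\in E$.
\medskip

\begin{prop}\label{prop:star}
If the very general fibre of $A$ is isogenous to a Prym variety, then every
cusp satisfies (*).
\end{prop}

\begin{proof}
Let $p\in\bar S$ be the point in (a), and let $w_1,\dots,w_s$ be the equations
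of the boundary branches at $p$, where $s=\dim U$. At a point $y\in\bar T$
over $p$, each $w_i$ is a unit times a monomial in the boundary coordinates of
$\bar T$. By compactness only finitely many exponent matrices occur.

Every vector of $s$ positive integers is the vector of orders of the $w_i$
along an arc through $p$ whose general point lies in a prescribed dense open
subset of $S$. After a base change such an arc lifts to $\bar T$. Hence every
such vector is in the image of one of the exponent matrices, and one of these
matrices has rank $s$. At the corresponding point $y$, the logarithms $N'_j$
of the local monodromies span $U$.

Let $\Gamma$ be the dual graph at $y$. By the Picard--Lefschetz formula (see
\cite{ABH}, \cite[\S4]{CGHL}), the form $N'_j$ is, up to a common sign, the
pull-back of $\sum_e t_{je}z_e^2$ under the surjection
$H\to H_1(\Gamma,\Q)^-$. Here $t_{je}\ge0$ is the order of the smoothing
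parameter of the node $e$ along the $j$-th branch. Every node is smoothed, so
$\sum_j t_{je}>0$. Thus the kernel of the surjection is
$\bigcap_j\ker N'_j=W_{-1}$, and $X=H_1(\Gamma,\Q)^-$.
\end{proof}

We will show that (*) forces $\rho\le11$. The main point is that a diagonal
form with nonzero coefficients cannot have small rank on a flow space without
short circuits.

\begin{lem}\label{lem:flow}
Let $X\subset\Q^E$ be a flow space of dimension $n$. Suppose that the
functions $z_e$ are nonzero and pairwise non-proportional on $X$, and that
every nonzero vector of $X$ has at least $12$ nonzero coordinates. Then for
any nonzero real numbers $a_e$, the form $q=\sum a_ez_e^2$ has rank at least
$n/10$ on $X_\R$.
\end{lem}

\begin{proof}
Write $X=\ker\partial$, where $\partial$ has independent rows and at most two
nonzero entries in each column. No column is zero. Form a graph whose vertices
are the rows and whose edges are the columns. A column with one nonzero entry
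is a loop, which we count as a cycle of length one. Then $n$ is the number of
edges minus the number of vertices. By the assumption on the $z_e$, every
vertex lies on at least three edges. Any $11$ or fewer columns are
independent, so
\begin{equation}\label{eq:sparse}
\text{a subgraph with at most $11$ edges has no more edges than vertices.}
\end{equation}

A vector $x\in X_\R$ is in the radical of $q$ if and only if
$(a_ex_e)_e=\partial^t\phi$ for a function $\phi$ on the vertices, which is
then unique. We regard the radical as the space of these $\phi$. If $\phi$
vanishes at the ends of $e$, then $x_e=0$. So the equation $\partial x=0$ at a
vertex $u$ gives the following rule: if $\phi(u)=0$, and $\phi$ vanishes at
the other ends of all edges at $u$ but one, then it vanishes at the other end
of the last edge too. We will count the linear conditions needed to force
$\phi=0$.

\emph{Step 1: the initial set.} Each connected component contains a cycle. In
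each component choose all cycles of length at most $4$ if there are any, and
one shortest cycle otherwise. Let $Z_0$ be the set of vertices on the chosen
cycles.

These cycles are disjoint, and no path of length at most $3$ on the remaining
edges has both ends (possibly equal) in $Z_0$. For cycles of length at most
$4$ this follows from \eqref{eq:sparse}, since $4+4+3=11$. If such a path has
its ends on a shortest cycle of length $c\ge5$, then $c\le3+c/2$. So $c\le6$,
and \eqref{eq:sparse} is violated again.

Let $Z_1$ consist of $Z_0$ and its neighbours. Every vertex of $Z_0$ has a
neighbour outside $Z_0$. Each vertex of $Z_1\setminus Z_0$ is joined to $Z_0$
by exactly one edge, and no two of them are adjacent. Require $\phi$ to vanish
at each $u\in Z_0$ and at all but one of the neighbours of $u$ outside $Z_0$.
These are $|Z_1\setminus Z_0|$ conditions, and by the rule they force $\phi=0$
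on $Z_1$.

\emph{Step 2: growing a forest.} Start with $Z=Z_1$ and repeat the following
move until $Z$ contains all vertices. Choose $u\in Z$ having an edge that
leaves $Z$, and add to $Z$ all the neighbours of $u$ outside $Z$. Call them
the children of $u$. Whenever possible, choose $u$ with exactly one leaving
edge, and in that case call the move \emph{simple}.

No cycle of length at most $4$ passes through a vertex outside $Z_0$. In
particular each child is joined to $u$ by a single edge, and in a move with
$j$ children, $j-1$ further conditions force $\phi=0$ on the new $Z$. We
obtain a forest on the vertices outside $Z_0$, with roots $Z_1\setminus Z_0$.
The total number of conditions is the number $\lambda$ of its leaves, that is,
of its childless vertices. Hence
\[
\rank q\ge n-\lambda.
\]

Call an edge a \emph{chord} if it neither meets $Z_0$ nor joins a vertex to
its child. The other edges are as many as the vertices, so there are exactly
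$n$ chords. For $u\notin Z_0$ let $t_u$ be the number of chords at $u$. Put
$s_u=t_u$ if $u$ has children, and $s_u=t_u-2$ if $u$ is a leaf. Then
$s_u\ge0$ and $\sum s_u=2(n-\lambda)$. It remains to prove that
$n\le5\sum s_u$.

\emph{Step 3: counting the chords.} The two ends of a chord enter $Z$ at
different times, since the roots are not adjacent and there are no triangles
through children. Write $t_u=f_u+b_u$, where $f_u$ counts the chords whose
other end enters later than $u$. Then $n=\sum f_u$. Call $u$ \emph{bad} if it
is a leaf with $t_u=2$ and $f_u>0$.

Let $u$ be bad, and consider the last move which adds a neighbour $w$ of $u$.
Just before it, all edges leaving $Z$ at $u$ end at children of one vertex
different from $u$. Two such edges would give a cycle of length $2$ or $4$
through $w$. So $u$ had exactly one leaving edge, and by our choice of moves
this move was simple. The chord $uw$ is counted in $b_w$. Consequently the
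number of bad vertices is at most $\sum b_w$, the sum being over the children
of simple moves.

Put $\epsilon_u=1$ if $u$ is the parent in a simple move, and $\epsilon_u=0$
otherwise. A bad vertex has $f_u\le2$, $b_u\le1$ and $\epsilon_u=0$. Using
$2b_w\le4+2(b_w-2)^+$, where $x^+=\max(x,0)$, we get
\[
n\le\sum_{u\text{ not bad}}c_u,\qquad c_u=f_u+2(b_u-2)^++4\epsilon_u .
\]
We check that $c_u\le5s_u$. Suppose that $u$ has children. If $\epsilon_u=1$
then $t_u\ge1$, because $u$ lies on at least three edges. So for $b_u\le2$ we
have $c_u\le t_u+4\epsilon_u\le5t_u$, and for $b_u\ge3$ we have
$c_u\le f_u+2b_u\le2t_u$. If $u$ is a leaf with $t_u=2$ which is not bad, then
$c_u=0$. If $u$ is a leaf with $t_u\ge3$, then $c_u\le2t_u-2\le4(t_u-2)$.
\end{proof}

\begin{prop}\label{prop:cone}
If a cusp satisfies (*), then $\rho\le11$.
\end{prop}

\begin{proof}
The image of a flow space under forgetting a coordinate is a flow space.
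Indeed, if the column has two nonzero entries, replace their two rows by the
combination which eliminates it. If it has one, delete that row.

Choose a minimal subset $E'\subset E$ such that $U$ lies in the span of the
$z_e^2$, $e\in E'$. The projection of $X$ to $\Q^{E'}$ is injective, because
the form $\sum q_i$ of Lemma \ref{lem:frame} is nondegenerate. So we may
assume that $E'=E$. By minimality the $z_e^2$ are linearly independent, and
every $q\in U_\R$ can be written as $\sum a_e(q)z_e^2$, where the $a_e$ are
nonzero rational linear functions on $U$. By Lemma \ref{lem:frame},
$a_e(q_i)\ne0$ for all $e$ and $i$.

Let $x\in X$ be nonzero. The forms $q\in U$ with $q(x,\cdot)=0$ make up a
proper rational subspace, so all the linear functions $q_i(x,\cdot)$ are
nonzero. They are independent, since the $i$-th one vanishes on $X_j$ for
$j\ne i$. They lie in the span of the $z_e$ with $e$ in the support of $x$.
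Thus $x$ has at least $\rho$ nonzero coordinates.

If $\rho\ge12$, Lemma \ref{lem:flow} gives $\rank q_i\ge\dim X/10$ for every
$i$. This is impossible, since these $\rho$ ranks add up to $\dim X$.
\end{proof}

\section{Condition (**)}\label{sec:starstar}

To bound $r'$ we need to know how far a double cover can move while its Prym
variety stays fixed.

Let $C\to C'$ be a connected double cover, given by a line bundle $\eta$ of
degree $\delta$ and a reduced branch divisor $R\in|\eta^2|$. Let $\gamma$ be
the genus of $C'$, let $n=\gamma-1+\delta$ be the dimension of the Prym
variety, and put $L=K_{C'}\otimes\eta$. Then $H^0(L)$ is the space of
anti-invariant $1$-forms, $h^0(L)=n$ and $\deg L=2n-\delta$. The
codifferential of the Prym map is the multiplication
\[
\mu:\Sym^2H^0(L)\longrightarrow H^0(L^2),\qquad h^0(L^2)=3n-\delta .
\]
The \emph{number of moduli} of a family of covers is the generic rank of its
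Kodaira--Spencer map. We will also use Hopf's inequality: the product of
nonzero spaces of sections of dimensions $k$ and $l$ on an irreducible curve
has dimension at least $k+l-1$ \cite[III.1]{ACGH}.

The extreme case will be the following condition on the cover.
\medskip

(**) The cover is \'etale, $|L|$ is base point free and birational, and $\mu$
has rank $3n-3$.
\medskip

\begin{lem}\label{lem:fibre}
A family of connected double covers over a connected manifold, with constant
Prym variety of dimension $n\ge4$, has at most three moduli. If it has three,
its general member satisfies (**).
\end{lem}

\begin{proof}
The Kodaira--Spencer classes annihilate the image of $\mu$. If $\delta\ge3$,
then $\deg L\ge2\gamma+1$ and $\mu$ is surjective. So let $\delta\le2$, which
gives $\gamma\ge3$.

Suppose that $|L|$ is base point free and birational for the general member.
The image curve in $\mathbb P^{n-1}$ has degree at least $2n-2$. Its general
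hyperplane section is in general position and imposes at least $2n-3$
conditions on quadrics \cite[III.2]{ACGH}. So $\rank\mu\ge3n-3$, and there are
at most $3-\delta$ moduli. Three moduli occur only if (**) holds.

In all other cases we claim that $C'$ has an involution $\sigma$ with quotient
of genus at most one, such that $\sigma^*\eta\cong\eta$, the divisor $R$ is a
sum of fibres of the quotient map, and the map given by $|L|$ factors through
the quotient.

If $p$ is a base point, then $\eta^{-1}(p)$ is effective. Either $\delta=0$
and $\eta=\cO(p-p')$ with $2p\sim2p'$, or $\delta=1$ and $\eta=\cO(p)$ with
$2p\sim R$. In both cases $C'$ is hyperelliptic, the moving part of $|L|$ is
$(n-1)g^1_2$, and the hyperelliptic involution works.

If there are no base points, the map has degree at least $2$ onto a curve of
degree at least $n-1$. As $n\ge4$, the degree of the map is $2$ and $\delta$
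is even. For $\delta=0$ the image has degree $n$, hence geometric genus at
most one, and $L$ is pulled back from its normalization. For $\delta=2$ the
image is a rational normal curve. Then $\eta=g^1_2$, and $R\in|2g^1_2|$ is a
sum of fibres because $\gamma\ge3$. This proves the claim.

Now $\sigma$ lifts to $C$. It has a fixed point, which is not in the reduced
divisor $R$, so the lift is an involution. The lift acts on $H^0(L)$ by a
scalar, necessarily $\pm1$. Therefore the image of $\mu$ consists of invariant
quadratic differentials, and by Hopf's inequality it has dimension at least
$2n-1$. After a base change and shrinking, $\sigma$ acts on the family, so the
Kodaira--Spencer classes are invariant. If $C'/\sigma$ has genus
$\gamma_0$, the space of invariant deformations has dimension
\[
(3\gamma_0-3)+(2\gamma+2-4\gamma_0)+\delta=2n+1-\gamma_0-\delta\le2n+1 .
\]
So there are at most two moduli.
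\end{proof}

\begin{lem}\label{lem:scroll}
If (**) holds and $n\ge10$, then the Prym variety is a product of Jacobians.
\end{lem}

\begin{proof}
Put $k=n-1\ge9$. The image of $C'$ in $\mathbb P^k$ has degree $2k+2$ and lies
on $\binom{k-1}2$ independent quadrics. Its general hyperplane section imposes
exactly $2k-1$ conditions on quadrics. By Castelnuovo's lemma this section
lies on a rational normal curve, and the quadrics cut out a surface of degree
$k-1$ containing the image of $C'$ \cite[III.2]{ACGH}. Since $k\ne5$, the
surface is a rational normal scroll, possibly a cone.

On its minimal resolution let $h$ be the hyperplane class and $f$ the ruling,
so that $h^2=k-1$, $h\cdot f=1$ and $K=-2h+(k-3)f$. Let $ah+bf$ be the class
of the strict transform of the curve. Then $a(k-1)+b=2k+2$, and by adjunction
its arithmetic genus is
\[
(a-1)\Bigl(2k+1-\frac{a(k-1)}2\Bigr).
\]
This is $9$ for $a=4$ and negative for $a\ge5$. Since $\gamma=n+1\ge11$, we
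get $a\le3$. So $C'$ is hyperelliptic or trigonal. The Prym variety of an
\'etale double cover of such a curve is a product of Jacobians, by Mumford
\cite[\S7]{Mu} and Recillas \cite{Re}. (For special trigonal curves use that
the products of Jacobians form a closed subset of $A_n$.)
\end{proof}

We return to the family over $\bar T$. Choose a prime divisor
$\Delta_T\subset\bar T$ dominating $\Delta$. Replace it by a finite \'etale
cover of a smooth dense open subset, on which the dual graph $\Gamma$ is
constant and the map to $\Delta$ is \'etale. For an ordinary vertex $v$ of
$\Gamma/\iota$, let $C_v$ be the normalization of one of the two components
over it, and let $P_v$ be its Jacobian. For a bold vertex, let $C_v$ be the
normalization of the fixed component, and let $P_v$ be its Prym variety.

The anti-invariant part of the first homology of the nodal curve is
$H/W_{-2}$. Hence
\[
X=H_1(\Gamma,\Q)^-,\qquad M=\bigoplus_vH_1(P_v,\Q).
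\]
Up to isogeny, the extension class sends an integral cycle $x$ to the class of
the divisor on the normalization which has coefficients $\pm z_e(x)$ at the
two branches of each node $e$; see \cite{Ca} and \cite[\S1]{ABH}.

\begin{prop}\label{prop:abelian}
Suppose that the very general fibre of $A$ is isogenous to a Prym variety and
that $r'>0$. Let $B$ be as in Lemma \ref{lem:simple}. Then
\[
r'\le\dim B\le5 .
\]
If $\dim B=5$, there is a bold vertex $v$ such that $B$ is an isogeny factor
of $P_v$ and the cover $C_v\to C_v/\iota$ satisfies (**) on a dense open
subset of $\Delta_T$. If the very general fibre of $A$ is isogenous to a
product of Jacobians, then $r'\le2$.
\end{prop}

\begin{proof}
Take a very general point $y\in\Delta_T$ lying over $\tau$, and let $Y$ be the
germ at $y$ of the fibre of $\Delta_T\to S'$. By (b), every $P_v$ is constant
along $Y$.

Since $V_B\subset\Hom(X,M)$ and the circuits span $X$, there are an integral
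circuit $x$ and a vertex $v$ for which evaluation at $x$ gives a nonzero map
$V_B\to H_1(P_v,\Q)$. This is a morphism of Hodge structures and $B$ is
simple, so it is injective. Let $\alpha:Y\to P_v$ be the $v$-component of the
extension class evaluated at $x$. By (c),
\[
\rank d\alpha\ge\dim B .
\]

If $v$ is ordinary, then $C_v$ is constant along $Y$ by Torelli's theorem. By
Lemma \ref{lem:circuit}, $\alpha$ is the class of a divisor with fixed
coefficients supported at four or fewer points. So $\dim B\le4$.

If $v$ is bold, the same lemma shows that $\alpha$ is the class of
$c_1(p_1-\iota p_1)+c_2(p_2-\iota p_2)$, with fixed integers $c_1,c_2$. So
$\dim B$ is at most $2$ plus the number of moduli of the covers
$C_v\to C_v/\iota$ over $Y$. If $\dim P_v\le3$, then $\dim B\le3$. Otherwise
Lemma \ref{lem:fibre} gives $\dim B\le5$, and in the case of equality (**)
holds at a general point of $Y$. Condition (**) is constructible and $y$ is
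very general, so it then holds on a dense open subset of $\Delta_T$.

For products of Jacobians, take the family over $T$ to be two copies of a
family of curves, exchanged by $\iota$. Then all vertices are ordinary and the
circuits are the simple cycles of $\Gamma/\iota$. The divisor defining
$\alpha$ is supported at two or fewer points, so $r'\le\dim B\le2$.
\end{proof}

Propositions \ref{prop:star}, \ref{prop:cone} and \ref{prop:abelian} give
$r=\rho+r'\le11+5$ at any cusp, and $r\le11$ if $r'=0$. This is
Theorem \ref{thm:main}(ii).

To prove (i), suppose that $\rank_\Q G\ge6$. There is a chain of six cusps,
each in the boundary of the preceding one \cite[\S3]{BB}. They differ in every
irreducible factor of $\cD$, because their stabilizers are distinct standard
maximal rational parabolics. So the first cusp $\cD'$ has rank $r'\ge5d$,
where $d$ is the number of these factors. By Proposition \ref{prop:abelian},
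$d=1$ and $r'=\dim B=5$.

Thus $\fh$ is simple, with restricted root system $C_5$ or $BC_5$, and has
dimension at least $55=\dim\mathfrak{sp}_{10}$. Lemma \ref{lem:simple} gives
$\fh\cong\mathfrak{sp}(V_B)_\R$, so $\cD'$ is the Siegel space of $V_B$. The
ideal $\fh$ is defined over $\Q$. Indeed, its Galois conjugates are ideals of
$\fg_{0,\mathbb C}$ which preserve $V_B\otimes\mathbb C$ and act faithfully on
it, and by Schur's lemma none of them can commute with $\fh$.

Let $v$ be the bold vertex of Proposition \ref{prop:abelian}, and put
$n=\dim P_v$. The subspace $H_1(P_v,\Q)\subset M$ is stable under $\fh$. By
the description of $H_\R$ in Section \ref{sec:prelim}, its weights are zero or
are weights of the standard representation. Hence
\[
H_1(P_v,\Q)=V_B^{\oplus m}\oplus H',\qquad m\ge1,
\]
where $\fh$ acts trivially on $H'$ and the Hodge structure of $H'$ is
constant.

We claim that $n\ge10$. This is clear for $m\ge2$. For $m=1$ write
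$H^0(L)=\Omega\oplus\Omega'$ accordingly, with $\dim\Omega=5$. The map
$\Delta_T\to S'$ is dominant. So the derivatives of the period map of $P_v$
along $\Delta_T$ give all linear functions on $\Sym^2H^0(L)$ that vanish on
$\Omega'\cdot H^0(L)$. These functions form a space of dimension $15$ and
factor through $\mu$. By (**),
\[
3n-3=\rank\mu\ge15+\dim\mu\bigl(\Omega'\cdot H^0(L)\bigr).
\]
This excludes $n=5$. For $n>5$, Hopf's inequality gives
$3n-3\ge15+(n-5)+n-1$, that is, $n\ge12$. The claim follows.

By Lemma \ref{lem:scroll}, $P_v$ is a product of Jacobians on a dense open
subset of $\Delta_T$. Therefore the Kuga family for $\Sp_{10}$ defined by
$V_B^{\oplus m}\oplus H'$ has very general fibre isogenous to a product of
Jacobians. But this family has a cusp of rank $4$, which contradicts the last
statement of Proposition \ref{prop:abelian}.

The proof of Theorem \ref{thm:main} is complete. \qed

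\begin{thebibliography}{CFGP}

\bibitem[ABH]{ABH} V.~Alexeev, Ch.~Birkenhake, K.~Hulek, \emph{Degenerations
of Prym varieties}, J. Reine Angew. Math. \textbf{553} (2002), 73--116.

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris,
\emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem[AIM]{AIM} AIM Minimum Rank -- Special Graphs Work Group, \emph{Zero
forcing sets and the minimum rank of graphs}, Linear Algebra Appl.
\textbf{428} (2008), 1628--1648.

\bibitem[AMRT]{AMRT} A.~Ash, D.~Mumford, M.~Rapoport, Y.-S.~Tai, \emph{Smooth
compactifications of locally symmetric varieties}, 2nd ed., Cambridge Univ.
Press, 2010.

\bibitem[BB]{BB} W.~Baily, A.~Borel, \emph{Compactification of arithmetic
quotients of bounded symmetric domains}, Ann. of Math. \textbf{84} (1966),
442--528.

\bibitem[BM]{BM} M.~Bainbridge, M.~M\"oller, \emph{The locus of real
multiplication and the Schottky locus}, arXiv:1107.3832.

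\bibitem[BP]{BP} F.~Bardelli, G.~P.~Pirola, \emph{Curves of genus $g$ lying on
a $g$-dimensional Jacobian variety}, Invent. Math. \textbf{95} (1989),
263--276.

\bibitem[Be]{Be} A.~Beauville, \emph{Prym varieties and the Schottky problem},
Invent. Math. \textbf{41} (1977), 149--196.

\bibitem[Ca]{Ca} J.~Carlson, \emph{Extensions of mixed Hodge structures},
Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers 1979, Sijthoff \& Noordhoff,
1980, 107--127.

\bibitem[CGHL]{CGHL} S.~Casalaina-Martin, S.~Grushevsky, K.~Hulek, R.~Laza,
\emph{Extending the Prym map to toroidal compactifications of the moduli space
of abelian varieties}, J. Eur. Math. Soc. \textbf{19} (2017), 659--723.

\bibitem[Ch]{Ch} J.~Chen, \emph{On the Coleman--Oort conjecture},
arXiv:2612.29287.

\bibitem[CF]{CF} E.~Colombo, P.~Frediani, \emph{On the dimension of totally
geodesic submanifolds in the Prym loci}, arXiv:2101.05189.

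\bibitem[CFGP]{CFGP} E.~Colombo, P.~Frediani, A.~Ghigi, M.~Penegini,
\emph{Shimura curves in the Prym locus}, arXiv:1706.02364.

\bibitem[dGFS]{dGFS} O.~de Gaay Fortman, S.~Schreieder, \emph{Abelian
varieties with no power isogenous to a Jacobian}, arXiv:2401.06577.

\bibitem[dJZ]{dJZ} A.~J.~de Jong, S.-W.~Zhang, \emph{Generic abelian varieties
with real multiplication are not Jacobians}, Diophantine geometry, Ed. Norm.,
Pisa, 2007, 165--172.

\bibitem[GR]{GR} M.~Gentner, D.~Rautenbach, \emph{Some bounds on the zero
forcing number of a graph}, arXiv:1608.00747.

\bibitem[Ha]{Ha} R.~Hain, \emph{Locally symmetric families of curves and
Jacobians}, Moduli of curves and abelian varieties, Vieweg, 1999, 91--108.

\bibitem[Mu]{Mu} D.~Mumford, \emph{Prym varieties I}, Contributions to
analysis, Academic Press, 1974, 325--350.

\bibitem[Pi]{Pi} R.~Pink, \emph{Arithmetical compactification of mixed Shimura
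varieties}, Bonner Math. Schriften \textbf{209}, 1990.

\bibitem[Re]{Re} S.~Recillas, \emph{Jacobians of curves with $g^1_4$'s are the
Prym's of trigonal curves}, Bol. Soc. Mat. Mexicana \textbf{19} (1974), 9--13.

\bibitem[Sa]{Sa} I.~Satake, \emph{Algebraic structures of symmetric domains},
Iwanami Shoten and Princeton Univ. Press, 1980.

\bibitem[Vo]{Vo} V.~Vologodsky, \emph{Locus of indeterminacy of the Prym map},
arXiv:math/0103167.

\end{thebibliography}

\end{document}
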